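\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\cM}{\check{M}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\edge}{\mathsf{e}}
\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\pair}[2]{\langle #1 ,\, #2 \rangle}

\numberwithin{equation}{section}

\title[Kontsevich classes of homology three-sphere bundles]
{Non-trivial Kontsevich classes of positive degree for bundles of homology three-spheres}
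\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich's configuration space integrals turn graph cocycles into characteristic classes of framed bundles of punctured homology spheres.
For three-dimensional fibers the classes of degree zero are the well-known finite type invariants.
We prove that the classes of positive degree do not all vanish: infinitely many classes of degree three are linearly independent.
They come from ribbon graphs of genus one.
We detect them on the bundle over $SO(3)$ obtained by rotating the fiber about its puncture, where their values are finite type invariants.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be an oriented integral homology sphere, and let $\cM$ be the complement of a point in $M$.
Kontsevich \cite{Kon94} assigned to each cocycle $\beta$ of a graph complex a characteristic class $I(\beta)$ of framed $\cM$-bundles.
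The first question about these classes is whether they are non-zero.

If $\dim M\ge 4$, trivalent cocycles already give classes of positive degree.
Watanabe showed that they are non-zero on disk bundles in odd dimensions at least five \cite{Wat09} and in dimension four \cite{Wat18}.
See \cite{BW26} for non-trivalent graphs in high dimensions and \cite{Pri25} for more general fibers.
If $\dim M=3$, trivalent cocycles give classes of degree zero, and these form a universal finite type invariant of $M$ \cite{KT99,Les04,Les24}.
A class of positive degree must then come from non-trivalent graphs.
It cannot be seen on disk bundles, by Hatcher's theorem \cite{Hat83}.
The other familiar universal classes, those of Miller, Morita and Mumford, vanish rationally for oriented $3$-manifold bundles \cite{Ebe13}.
As far as we know, it has remained open whether any Kontsevich class of positive degree is non-zero in dimension three.

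In this paper we answer this question affirmatively.
For each $N$ we construct a cocycle $\beta_N$ on connected graphs, and we prove (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) that the degree three classes $I(\beta_N)$, $N\ge 15$, are linearly independent.
They are detected by a three-cycle $G_M$, which rotates $M$ about its puncture.
Theorem~\ref{thm:rotation} computes the value on $G_M$ of every Kontsevich class of degree three.
This value is a finite type invariant of $M$, and its leading term is given by the Lie bracket with the theta graph $\Theta$.
Theorem~\ref{thm:honeycomb} shows that $\beta_N$ does not vanish on the bracket of $\Theta$ with a hexagonal grid on a torus.
No computer calculation is used.
We make no claim about positive degrees other than three.

The plan of the proof is taken from Sakai \cite{Sak11}, who showed that a non-trivalent cocycle gives a non-zero one-dimensional class of the space of long knots in $\R^3$.
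He used two ideas.
First, a degree count leaves only the boundary faces on which a trivalent subgraph collapses.
Second, the pairing with the loop that rotates a knot about its axis (the Gramain cycle) is a finite type invariant, so only its leading term has to be computed.
Our $G_M$ is the analogue of that loop.
One difference is that for us the trivalent faces do not vanish; they account for the whole value on $G_M$.
Further one-cocycles of the knot space have recently been detected on the Gramain cycle by Mortier \cite{Mor26}.

Several ingredients have close relatives in the literature.
The theta graph governs the action of $SO(3)$ on the little $3$-disks operad \cite{KW17}.
The bracket with $\Theta$ is the first differential of a spectral sequence in \cite{KWZ17}, and the computer calculations recorded there indicate that it is non-zero in low orders.
A relation between Kontsevich's classes and the graph bracket, for bundles assembled from two given bundles, has been studied by X.~Chen, partly with R.~Koytcheff and A.~Kupers.
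The three-form defining $\beta_N$ is suggested by the model of \cite{Tot96} for configuration spaces, and a symmetric class in $H^3(\mathcal{M}_{1,4})$ appears in Getzler's work \cite{Get97}.
Our proofs do not depend on these works.

\section{Construction of the characteristic classes}\label{sec:construction}

\subsection{The graph complex}\label{ss:graphs}
A {\em graph} is finite and non-empty, and has no loops.
It may be disconnected, and it may have multiple edges and vertices of any valence.
Its vertices are ordered and its edges are directed.
Let $\G$ be the real vector space spanned by graphs, where transposing two vertices or reversing an edge changes the sign.
The {\em order} and the {\em excess} of a graph $\Gamma$ with $v$ vertices and $e$ edges are
\[
 \ord\,\Gamma:=e-v,\qquad \exc\,\Gamma:=2e-3v .
\]
There are finitely many graphs of given order and excess, and we allow infinite sums.
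A trivalent graph of order $n$ has $2n$ vertices and excess zero.
The only trivalent graph of order one is $\Theta$, which consists of two vertices and three edges.

Let $u$ be a vertex of $\Gamma_1$, and renumber the vertices (with the resulting sign) so that $u$ is the last one.
Delete $u$, append the graph $\Gamma_2$, and sum over all ways of reattaching the half-edges of $u$ to vertices of $\Gamma_2$.
The sum of the results over all $u$ is denoted by $\Gamma_1\circ\Gamma_2$.
If $\Gamma_i$ has $v_i$ vertices, put
\[
 [\Gamma_1,\Gamma_2]:=\Gamma_1\circ\Gamma_2-(-1)^{(v_1-1)(v_2-1)}\Gamma_2\circ\Gamma_1 .
\]
This is a graded Lie bracket.
Its order is $\ord\,\Gamma_1+\ord\,\Gamma_2+1$ and its excess is $\exc\,\Gamma_1+\exc\,\Gamma_2+3$.
Let $\edge$ be the graph with two vertices and one edge, directed from the first vertex to the second, and put $\delta:=\frac12[\edge,-]$.
Let $\GC\subset\G$ be spanned by the connected graphs all of whose valences are at least three, and let $\G'$ be spanned by all the other graphs.
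We use the following standard facts (see \cite{Kon94} and \cite[\S 3]{Wil15}; the third is contained in \cite[Proposition~3.4]{Wil15}).
\begin{itemize}
\item[(G1)]
$\delta$ is a differential which preserves the order and the number of components and lowers the excess by one.
It is a derivation, with the usual signs, of the bracket and of disjoint union.
\item[(G2)]
$\G=\GC\oplus\G'$ as complexes.
If all valences of $\Gamma$ are at least three, $\delta\Gamma$ is the signed sum of all splittings of a vertex into two adjacent vertices of valence at least three.
In particular trivalent graphs are cycles.
The IHX relations are the boundaries of graphs which are trivalent except for one four-valent vertex.
\item[(G3)]
The subcomplex of connected graphs in $\G'$ is acyclic in positive order.
\end{itemize}
A {\em cocycle} is a linear form on $\GC$ which is supported in one order and one excess and vanishes on boundaries.
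We extend it by zero on $\G'$, so that it vanishes on $\delta\G$.

\subsection{Configuration space integrals}\label{ss:CSI}
From now on $\dim M=3$.
The end of $\cM$ is identified with that of $\R^3$, and framings of $\cM$ are standard near the end.
A {\em framed bundle} over a compact manifold $Y$ is a smooth $\cM$-bundle with such an identification and such a framing on each fiber, depending smoothly on the base point.

We recall the compactified configuration spaces from \cite{KT99,Les24}.
For a finite ordered set $V$, let $\Conf_V(\cM)$ be the space of injections $V\to\cM$ and $C_V$ its compactification.
For $\abs{V}\ge 2$, let $S_V$ be the quotient of $\Conf_V(\R^3)$ by translations and dilations.
We orient it by $\Conf_V(\R^3)\cong\R^3\times\R_{>0}\times S_V$.
For $A\subset V$, let $V/A$ be obtained by replacing $A$ with a single element (by adding an element, if $A=\emptyset$).
The open codimension one faces of $C_V$ are of two kinds:
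\begin{itemize}
\item[(F1)] $\Conf_{V/A}(\cM)\times S_A$ for $\abs{A}\ge 2$, where the points of $A$ collide (the product structure comes from the framing);
\item[(F2)] $S_{V/B}\times\Conf_B(\cM)$ for $B\ne V$, where the points outside $B$ go to infinity.
\end{itemize}
For two points, each face has a factor $S_{\{1,2\}}=S^2$, and the projections give the Gauss map $p:\partial C_2\to S^2$.

Let $\mu$ be a closed two-form on $Y\times S^2$ which has integral one on the fibers and changes sign under the antipodal map.
A {\em $\mu$-propagator} of a framed bundle is a closed two-form $\Omega$ on the associated $C_2$-bundle which changes sign when the two points are exchanged and equals $p^*\mu$ on the fiberwise boundary.
The cohomology of $(C_2,\partial C_2)$ vanishes below degree four.
Hence $\Omega$ exists, and it is unique up to the differential of a form vanishing on the fiberwise boundary.
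If $\mu$ is the rotation invariant form $\vol$ on $S^2$, we simply call $\Omega$ a {\em propagator}.

For a graph $\Gamma$ with vertex set $V$, each edge $e$ gives pullbacks $\Omega_e$ of $\Omega$ and $\mu_e$ of $\mu$.
Integration along the fibers defines
\[
 I(\Gamma):=\int_{C_V}\bigwedge_e\Omega_e\in\Omega^{\exc\,\Gamma}_{DR}(Y),\qquad
 J(\Gamma):=\int_{S_V}\bigwedge_e\mu_e\in\Omega^{\exc\,\Gamma+4}_{DR}(Y),
\]
the latter for $\abs{V}\ge 2$.
Summing over isomorphism classes of underlying graphs, we put
\[
 Z^k:=\sum_{\exc\,\Gamma=k}\frac{I(\Gamma)}{\abs{\Aut\,\Gamma}}\,\Gamma,\qquad
 m:=\sum_{\Gamma\ \text{trivalent}}\frac{J(\Gamma)}{\abs{\Aut\,\Gamma}}\,\Gamma .
\]
Thus $Z^k$ is a $\G$-valued $k$-form (zero if $k<0$) and $m$ is a $\G$-valued four-form.

\begin{thm}\label{thm:stokes}
Suppose that $\mu=\vol$ or that $\dim Y\le 4$.
Then
\[
 dZ^k=\pm\bigl(\delta Z^{k+1}+[m,Z^{k-3}]\bigr),
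\]
with a sign depending only on $k$.
If $\mu=\vol$, then $m=0$.
\end{thm}

Take $\mu=\vol$.
For a cocycle $\beta$ of excess $k$, the theorem shows that $\beta(Z^k)$ is closed.
Applied over $[0,1]\times Y$, it shows that the cohomology class
\[
 I(\beta):=[\beta(Z^k)]\in H^k_{DR}(Y)
\]
does not depend on the propagator.
This is Kontsevich's characteristic class.

The proof of Theorem~\ref{thm:stokes} rests on the next lemma.
Its first half is Kontsevich's argument \cite{Kon94}, and its second half is the degree count of \cite[\S 2.2]{Sak11}.

\begin{lem}\label{lem:count}
Under the assumption of Theorem~\ref{thm:stokes}, $J(\Gamma)=0$ unless $\Gamma$ is a single edge or is trivalent.
Moreover $J(\edge)=1$.
\end{lem}

\begin{proof}
The last assertion is the normalization of $\mu$.
Suppose that $\Gamma$ is not a single edge.
If a vertex $u$ has valence zero or one, the integrand is pulled back from $Y\times S_{V\setminus u}$ or from $Y\times S_{V\setminus u}\times S^2$ respectively (where $S_{V\setminus u}$ is a point if $\abs{V}=2$).
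The fiber there has smaller dimension than $S_V$, so $J(\Gamma)=0$.

If $u$ has valence two, with neighbors $w_1,w_2$ (possibly equal), consider the involution $x_u\mapsto x_{w_1}+x_{w_2}-x_u$.
It is defined almost everywhere, reverses the orientation of $S_V$ and preserves the integrand.
Again $J(\Gamma)=0$.

If all valences are at least three and one is larger, then $J(\Gamma)$ has degree at least five.
So it vanishes if $\dim Y\le 4$.
If $\mu=\vol$, then $J(\Gamma)$ is pulled back from a point, and it vanishes whenever its degree is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stokes}]
Let $\Gamma$ have excess $k$.
By Stokes' theorem $dI(\Gamma)$ is, up to a sign depending on $k$, the sum of the integrals along the codimension one faces.
Write $\Gamma_A$ for the full subgraph on $A$ and $\Gamma/A$ for the result of collapsing it to a vertex.
Up to sign, the face (F1) contributes $I(\Gamma/A)J(\Gamma_A)$ and the face (F2) contributes $J(\Gamma/B)I(\Gamma_B)$.
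By Lemma~\ref{lem:count} we may assume that the graph to which $J$ is applied is a single edge or is trivalent.
In particular it has an even number of vertices, its $J$ has even degree, and $B\ne\emptyset$.

Order $V$ so that $A$ comes last.
Near (F1) the configuration space is the oriented product $\Conf_{V/A}(\cM)\times\R_{>0}\times S_A$, and the face lies at scale zero.
So its sign is $(-1)^{\abs{V/A}-1}$.
Now order $V$ so that $B$ comes last.
Since $\abs{V\setminus B}$ is odd, near (F2) the configuration space is $\R_{>0}\times S_{V/B}\times\Conf_B(\cM)$ with the opposite orientation.
The face lies at infinite scale, so its sign is $-1$.

A graph together with a non-empty set of its vertices is the same as a term of a product $\Gamma_1\circ\Gamma_2$.
Put $\hat m:=\frac12\edge+m$ and sum over all $\Gamma$ with the weights $1/\abs{\Aut\,\Gamma}$.
The total contribution of the faces is the part of excess $k$ of
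\[
 \sum_{\Gamma'}\frac{I(\Gamma')}{\abs{\Aut\,\Gamma'}}\Bigl((-1)^{v(\Gamma')-1}\Gamma'\circ\hat m-\hat m\circ\Gamma'\Bigr)
 =-\Bigl[\hat m,\sum_jZ^j\Bigr].
\]
This proves the formula.
If $\mu=\vol$, then $m$ is a four-form pulled back from a point.
\end{proof}

\begin{rem}\label{rem:framing}
Up to homotopy, $\cM$ has a unique framing $\tau_M$ whose relative Pontryagin number is zero \cite{KT99,Les24}.
Its homotopy class is therefore preserved by the group $\mathrm{Diff}_c(\cM)$ of compactly supported diffeomorphisms.
The framings homotopic to $\tau_M$ form a space weakly equivalent to a component of $\Omega^3SO(3)$, and this component has finite homotopy groups.
So forgetting the framing does not change the real cohomology of the classifying space, and we may regard $I(\beta)$ as an element of $H^k(B\mathrm{Diff}_c(\cM);\R)$.\qed
\end{rem}

\subsection{Cocycles from the torus}\label{ss:torus}
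Let $E=\R^2/\Z^2$, with coordinates $(s,t)$, and let $\Mod_N$ be the mapping class group of the oriented torus with $N$ unordered marked points.
We first construct a class in $H^3(\Mod_N;\R)$.

On the real blow-up of $E$ at $0$, choose a one-form $\chi$ which satisfies $d\chi=ds\wedge dt$ and is invariant under $z\mapsto -z$.
Its integral over the boundary circle is $\pm1$.
On $\Conf_N(E)\ni(z_1,\dots,z_N)$, let $\chi_{ij}$ be the pullback of $\chi$ by $z_i-z_j$, and put
\begin{gather*}
 a_i:=ds_i-\frac1N\sum_jds_j,\qquad b_i:=dt_i-\frac1N\sum_jdt_j,\qquad \sigma:=\sum_ia_i\wedge b_i,\\
 \psi:=\sum_{i\ne j}\chi_{ij}\wedge(\sigma-2N\,a_i\wedge b_i).
\end{gather*}
The form $\psi$ is symmetric in the $N$ points.
It extends smoothly to the Fulton--MacPherson compactification, and it descends to the quotient $X:=\Conf_N(E)/E$ by translations.

\begin{lem}\label{lem:psi}
The form $\psi$ is closed, and there is a class $u_N\in H^3(\Mod_N;\R)$ whose pullback to $\Conf_N(E)$ is $[\psi]$.
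\end{lem}

\begin{proof}
We have $d\chi_{ij}=(a_i-a_j)\wedge(b_i-b_j)$ and $\sum a_i=\sum b_i=0$.
Hence
\[
 \sum_{i\ne j}d\chi_{ij}=2N\sigma,\qquad
 \sum_{i\ne j}d\chi_{ij}\wedge a_i\wedge b_i=\sum_{i\ne j}a_j\wedge b_j\wedge a_i\wedge b_i=\sigma^2 ,
\]
and $d\psi=0$.

An element $g\in SL_2(\Z)$ preserves the closed forms $a_i\wedge b_i$.
The form $g^*\chi-\chi$ is closed and invariant under $z\mapsto-z$.
Since this involution acts as $-1$ on $H^1(E\setminus0;\R)$, the form is exact.
So $[\psi]\in H^3(X;\R)$ is invariant under $\mathfrak{S}_N\times SL_2(\Z)$.

As $\mathrm{Diff}^+(E)\simeq E\rtimes SL_2(\Z)$ \cite{EE69} and $X$ is aspherical, the homotopy quotient of $X$ by $\mathfrak{S}_N\times SL_2(\Z)$ is $B\Mod_N$.
The group $\mathfrak{S}_N\times SL_2(\Z)$ is virtually free, so its cohomology with coefficients in a real vector space vanishes above degree one.
By the Serre spectral sequence every invariant class of $X$ extends to $B\Mod_N$.
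\end{proof}

Next we recall the ribbon graph model of $B\Mod_N$ \cite{Kon94,CV03}, in the form given by Costello \cite{Cos07}.
A {\em ribbon graph} is a connected graph (loops are now allowed) with valences at least three and a cyclic order of the half-edges at each vertex.
Replace each vertex by a disk with one marked boundary point for each half-edge, in the given cyclic order, and identify the two points of each edge.
The resulting nodal surfaces, up to conformal automorphisms of the disks, form a cell.
Its closure is a product of associahedra, and its dimension is the excess.
The boundary circles of the surface are the {\em faces} of the ribbon graph; they consist of arcs called {\em corners}.
The cells of genus one with $N$ faces form an orbi-cell complex $D_N$.
Smooth the nodes and cap each face with a disk having a marked center.
This gives a family of tori with $N$ marked points, and it makes $D_N$ a classifying space for $\Mod_N$.

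If $H$ is the set of half-edges and $V$ the set of vertices, the tangent space of a cell is $\R^H/\mathfrak{sl}_2(\R)^V$.
We orient $\mathfrak{sl}_2(\R)$ by its action on three cyclically ordered points of the circle.
The directions of the edges orient $\R^H$, and the order of the vertices orients $\mathfrak{sl}_2(\R)^V$.
So the cell is oriented by the same data as a graph.
With this orientation the cellular boundary is the sum of the vertex splittings compatible with the cyclic orders \cite{Kon94,CV03}.

For a graph $\Gamma\in\GC$ of order $N$, let $\rho(\Gamma)$ be the sum of the cells of all its ribbon structures of genus one.
Each of these has $N$ faces.
Contracting the new edge matches ribbon structures on splittings of $\Gamma$ with splittings of ribbon structures on $\Gamma$.
Hence $\rho$ commutes with the differentials, up to a sign depending only on the order and the excess.

\begin{definition}
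Choose a cellular cocycle of $D_N$ representing $u_N$, and let $\beta_N$ be its composite with $\rho$.
It is a cocycle of order $N$ and excess three.\qed
\end{definition}

\section{Evaluation on rotation cycles}\label{sec:evaluation}

\subsection{The rotation cycle}\label{ss:rotation}
Let $\phi$ be the identification of the end of $\cM$ with that of $\R^3$.
We view the framing $\tau_M$ as a map $T\cM\to\R^3$, which agrees with $d\phi$ near the end.
The {\em rotation cycle} $G_M$ is the framed bundle $SO(3)\times\cM\to SO(3)$ whose fiber over $g$ carries the identification $g\circ\phi$ and the framing $g\circ\tau_M$.
Its Gauss map over $g$ is $g\circ p$.
For a cocycle $\beta$ of excess three, we write $\pair{I(\beta)}{G_M}$ for the integral of $I(\beta)$ over $SO(3)$.

Let $\mathcal{A}_j$ be the space of trivalent graphs of order $j$ modulo the IHX relations.
Form $Z^0$ for the single fiber $(\cM,\tau_M)$.
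The class $\mathcal{Z}(M)=\sum_{j\ge1}\mathcal{Z}_j(M)$ of its trivalent part in $\prod_j\mathcal{A}_j$ is the Kontsevich--Kuperberg--Thurston invariant.
An invariant of homology spheres has {\em order at most $j$} if its alternating sum over the surgeries on all sublinks of a Y-link vanishes whenever the Y-link has more than $2j$ components.
We use the following theorem of Kuperberg and Thurston \cite{KT99}, for which see also \cite{Les04,Les24}.
\begin{itemize}
\item[(KT)]
$\mathcal{Z}_j$ is an invariant of order at most $j$.
For each trivalent graph $\gamma$ of order $j$ there is a Y-link $L_\gamma\subset S^3$ with $2j$ components on which the alternating sum of $\mathcal{Z}_j$ is a non-zero multiple of the class of $\gamma$.
\end{itemize}

\begin{thm}\label{thm:rotation}
There is a series $\alpha=\sum_{j\ge1}\alpha_j$, where $\alpha_j$ is a combination of trivalent graphs of order $j$ and $\alpha_1=\pm\frac1{24}\Theta$, such that
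\[
 \pair{I(\beta)}{G_M}=\beta\bigl([\alpha,\mathcal{Z}(M)]\bigr)
\]
for every homology sphere $M$ and every cocycle $\beta$ of excess three.
\end{thm}

The right-hand side is well defined.
Indeed $\delta\alpha=0$, so $\beta([\alpha,-])$ vanishes on boundaries, and in particular on the IHX relations.
Comparing orders, we obtain the following.

\begin{cor}\label{cor:symbol}
If $\beta$ has excess three and order $n+2$, then $\pair{I(\beta)}{G_M}$ is the sum of $\pm\frac1{24}\beta([\Theta,\mathcal{Z}_n(M)])$ and an invariant of order at most $n-1$.\qed
\end{cor}

The faces in Theorem~\ref{thm:stokes} also involve graphs of excess zero with vertices of valence less than three.
The next lemma disposes of them.

\begin{lem}\label{lem:bivalent}
For a single fiber and any propagator, $Z^0$ differs from its trivalent part by an element of $\delta\G$.
\end{lem}

\begin{proof}
Over a point, $I(\Gamma)$ is the product of the integrals of the components of $\Gamma$, and it vanishes unless each component has excess zero.
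So $Z^0=\exp(z+z')-1$, the product being disjoint union.
Here $z$ is the connected trivalent part and $z'$ is the rest of the connected part.
Theorem~\ref{thm:stokes} with $k=-1$ gives $\delta Z^0=0$, and hence $\delta z'=0$ by (G1) and (G2).
A graph of excess zero has positive order, so $z'$ is a boundary by (G3).
Since $\delta z=0$ and $\delta$ is a derivation, $\exp(z+z')-\exp z$ is a boundary too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
Define the $\R^3$-valued one-form $\theta$ on $SO(3)$ by $(g^{-1}dg)x=\theta\times x$, so that $d\theta=-\frac12\theta\times\theta$.
Let $R:SO(3)\times S^2\to S^2$ be the action.
Substituting $d(gx)=g(dx+\theta\times x)$ into $\vol=\frac1{8\pi}\langle x,dx\times dx\rangle$, we find
\begin{equation}\label{eq:rotate}
 R^*\vol=\vol+d\eta,\qquad \eta:=-\frac1{4\pi}\langle\theta,x\rangle .
\end{equation}

Let $\omega$ be a propagator of $(\cM,\tau_M)$.
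Extend $p$ to a smooth map $\tilde p:C_2\to\R^3$ which changes sign when the two points are exchanged.
Consider the {\em constant} framed bundle with fiber $(\cM,\tau_M)$ over the four-manifold $Y:=[0,1]\times SO(3)$.
Writing $r$ for the coordinate of $[0,1]$, put
\[
 \mu:=\vol+d(r\eta),\qquad \Omega:=\omega-\frac1{4\pi}\,d\bigl(r\langle\theta,\tilde p\rangle\bigr).
\]
Then $\Omega$ is a $\mu$-propagator, and it has three further properties.
\begin{itemize}
\item At $r=0$ it is pulled back from $C_2$, so $Z^3=0$ there.
\item At $r=1$ it is a propagator of $G_M$, by \eqref{eq:rotate}.
\item Its restriction to each fiber is $\omega$.
So the function $Z^0$ on $Y$ is constant, and its value is that of the single fiber.
\end{itemize}
Integrating Theorem~\ref{thm:stokes} over $Y$, we obtain
\[
 \pair{I(\beta)}{G_M}=\int_Yd\beta(Z^3)=\beta([\alpha,Z^0]),\qquad \alpha:=\pm\int_Ym .
\]
The series $\alpha$ is trivalent and independent of $M$ and $\beta$.
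By Lemma~\ref{lem:bivalent} we may replace $Z^0$ with its trivalent part.

It remains to compute $\alpha_1$.
The squares of $\vol$ and $R^*\vol$ vanish, so $(d\eta)^2=-2\,\vol\wedge d\eta$.
Hence $\mu^3=6r(1-r)\,dr\wedge\eta\wedge d\eta\wedge\vol$, and
\[
 \int_YJ(\Theta)=\pm\int_{SO(3)\times S^2}\eta\wedge d\eta\wedge\vol
 =\pm\frac1{16\pi^2}\int_{SO(3)}\frac13\sum_i\theta_i\wedge d\theta_i=\pm\frac12 .
\]
Here we used that $\theta_1\wedge\theta_2\wedge\theta_3$ has total volume $8\pi^2$.
Since $\abs{\Aut\,\Theta}=12$, we get $\alpha_1=\pm\frac1{24}\Theta$.
\end{proof}

\subsection{Honeycombs}\label{ss:honeycomb}
Tile the plane by hexagons centered at the points of $\Z^2$, in such a way that the neighbors of $0$ are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$.
For $n\ge13$, divide by the lattice
\[
 \Lambda:=\{(i,j)\in\Z^2\mid i+4j\equiv0\bmod n\}.
\]
The one-skeleton of the resulting tiling of the torus is a connected trivalent graph $\gamma_n$ of order $n$.
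It has $2n$ vertices and $3n$ edges, and the tiling has $n$ hexagons.

\begin{thm}\label{thm:honeycomb}
For $n\ge13$ we have $\displaystyle\beta_{n+2}([\Theta,\gamma_n])=\pm\frac{48\,n(n-1)}{n+2}$.
\end{thm}

Granting this, we can prove the main result.

\begin{thm}\label{thm:main}
For every $n\ge13$, the function $M\mapsto\pair{I(\beta_{n+2})}{G_M}$ is a finite type invariant of order exactly $n$.
It is non-zero for some homology sphere obtained from $S^3$ by surgery on a sublink of $L_{\gamma_n}$.
\end{thm}

\begin{proof}
The order is at most $n$ by Corollary~\ref{cor:symbol} and (KT).
By the same two results, the alternating sum on $L_{\gamma_n}$ is a non-zero multiple of $\beta_{n+2}([\Theta,\gamma_n])$.
This is not zero by Theorem~\ref{thm:honeycomb}.
\end{proof}

Invariants of different orders are linearly independent.
With Remark~\ref{rem:framing}, this gives the following.

\begin{cor}\label{cor:main}
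The Kontsevich classes $I(\beta_N)$, $N\ge15$, are linearly independent in $\prod_MH^3(B\mathrm{Diff}_c(\cM);\R)$, where $M$ runs over the integral homology three-spheres.\qed
\end{cor}

The rest of the paper proves Theorem~\ref{thm:honeycomb}.
We write $\gamma:=\gamma_n$ and $N:=n+2$.
We will identify $\rho([\Theta,\gamma])$ with an explicit three-cycle and then integrate $\psi$ over it.

\begin{lem}\label{lem:embedding}
Each hexagon of $\gamma$ has six distinct vertices.
The graph $\gamma$ has no ribbon structure of genus zero.
It has exactly two of genus one, given by the two orientations of the tiled torus.
\end{lem}

\begin{proof}
A closed walk of length at most six lifts to a walk in the plane whose end points differ by some $(i,j)\in\Lambda$.
Translations preserve the bipartition of the vertices, so the length is even and $(i,j)$ is a sum of at most three neighbors of $0$.
Thus $\abs{i}\le3$ and $\abs{i+4j}\le12<n$, which forces $(i,j)=0$.
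This proves the first assertion.
It also shows that the closed walks of length at most six without backtracking are exactly the hexagons.

The faces of any ribbon structure are closed walks without backtracking, of total length $6n$.
So there are at most $n$ faces and the genus is at least one, with equality only if there are $n$ faces and all are hexagons.
As the vertices are trivalent, no hexagon can occur with both orientations.
Hence each hexagon occurs once, and adjacent ones are oriented coherently.
\end{proof}

\subsubsection{A three-cycle of ribbon graphs}\label{sss:K}
Fix one of the two structures of genus one on $\gamma$.
Fix also a planar ribbon structure on $\Theta$ and one of its faces $f_0$.
The half-turn of $\Theta$ which exchanges its two vertices acts freely on the circle $\partial f_0$.

Let $f$ be a face of $\gamma$ or of $\Theta$.
Let $Q(f)$ be the space of nodal surfaces obtained by adding three marked points $x_1,x_2,x_3$ to the circle $\partial f$, in this cyclic order.
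As usual a disk bubbles off when marked points collide or reach a node.
The three-cells of $Q(f)$ correspond to the ways of distributing the points among the corners of $f$.
We orient all of them by $dx_1\wedge dx_2\wedge dx_3$.
The two-cells along which points pass from one corner to the next then cancel in pairs.
The remaining boundary consists of the following parts.
\begin{itemize}
\item
Three {\em double faces}.
Two points lie on a bubble attached at $x\in\partial f$, and the third is at $y\in\partial f$.
The boundary orientation is $dx\wedge dy$.
\item
Three {\em triple faces}.
All three points lie on a bubble attached at $x\in\partial f$.
They divide the boundary of the bubble into three arcs, and the node is at a point $w$ of one of these.
The boundary orientation is $-dx\wedge dw$.
\end{itemize}

For a face $f$ of $\gamma$, attach a new disk at $x_1,x_2,x_3$ so that it cuts $f$ into three faces.
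This gives a family in $D_N$ over $Q(f)/\Z_3$.
On its double face, the new disk and the bubble form a chord from $x$ to $y$ with a bigon in the middle.
The surfaces at $(x,y)$ and $(y,x)$ are isomorphic, and exchanging $x$ and $y$ reverses the orientation.
We identify them and call the resulting complex $K_f$.
On the triple face, the new disk and the bubble form a copy of $\Theta$.
So the boundary of $K_f$ is the torus
\[
 T_f:=\partial f\times(\partial f_0/\Z_2),
\]
which parametrizes the surfaces obtained by joining $x\in\partial f$ to $w\in\partial f_0$ by a node.
Its orientation is $-dx\wedge dw$.

For a vertex $v$ of $\gamma$, remove the disk of $v$ and attach its three half-edges, in their cyclic order, to the points $x_1,x_2,x_3$ of $\partial f_0$.
This gives a family in $D_N$ over a copy $Q_v$ of $Q(f_0)/\Z_2$.
On a double face of $Q_v$ the bubble restores the disk of $v$, and $\Theta$ is inserted into an edge $vv'$ of $\gamma$.
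The same surfaces form a double face of $Q_{v'}$, with the roles of $x$ and $y$ exchanged.
We glue the $Q_v$ along these faces and call the result $K_0$.
On a triple face of $Q_v$, the graph $\Theta$ is joined by a node to a corner of $v$.
So the boundary of $K_0$ is the union of the tori $T_f$, now oriented by $-dw\wedge dx$.

Therefore $K:=K_0\cup\bigcup_fK_f$ is a closed oriented three-cycle in $D_N$.
Let $K'$ be the cycle built in the same way from the other structure of genus one on $\gamma$.

\begin{lem}\label{lem:cycle}
$\rho([\Theta,\gamma])=\pm12\,(K+K')$ as cellular chains of $D_N$.
\end{lem}

\begin{proof}
Both graphs have an even number of vertices, so $[\Theta,\gamma]=\Theta\circ\gamma+\gamma\circ\Theta$.
We list the ribbon structures of genus one on the terms.

A term of $\Theta\circ\gamma$ is $\gamma$ with a tripod attached.
A structure of genus one on it restricts to one of the two structures of Lemma~\ref{lem:embedding}, and the tripod lies in a single face $f$.
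There are two choices of the deleted vertex of $\Theta$.
The three labeled half-edges can appear along $\partial f$ in two cyclic orders, and each order gives a copy of $Q(f)$, which covers $K_f$ three times.
So each $K_f$ occurs $12$ times.

A term of $\gamma\circ\Theta$ is $\gamma$ with a vertex $v$ replaced by $\Theta$.
Take a structure of genus one on it and contract one edge of $\Theta$.
We obtain one of the two embeddings of $\gamma$ in the torus, together with two loops at $v$.
A hexagon has at most one corner at $v$, so each loop begins and ends in the same corner and bounds a disk inside a hexagon.
Hence $\Theta$ is planar, and the three half-edges of $v$ lie in a single face of $\Theta$, in their given cyclic order.
Conversely, all such structures have genus one.
The graph $\Theta$ has two planar structures with three faces each, and each face gives a copy of $Q(f_0)$, which covers $Q_v$ twice.
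So $K_0$ also occurs $12$ times.

Finally we compare orientations.
The cell of a trivalent ribbon graph $\Gamma$ is a point, and its orientation is a sign $\epsilon(\Gamma)$.
This sign changes when the cyclic order at one vertex is reversed.
So it takes the same value on the two structures on $\gamma$, and the same value on the two planar structures on $\Theta$.
Consider one of the cells above, coming from the insertion of $\Gamma_2$ at a vertex $u$ of $\Gamma_1$.
Its half-edges are those of $\Gamma_1$ and $\Gamma_2$, and its vertices are those of $\Gamma_1$ and $\Gamma_2$ except $u$.
Its tangent space $\R^H/\mathfrak{sl}_2(\R)^V$ is therefore the space of positions $x_1,x_2,x_3$ of the half-edges of $u$.
Give $u$ the cyclic order in which these appear along the face of $\Gamma_2$.
Since $\Gamma_2$ has an even number of vertices, the orientation of the cell is $\epsilon(\Gamma_1)\epsilon(\Gamma_2)\,dx_1\wedge dx_2\wedge dx_3$.
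In both cases $\Theta$ is then planar and $\gamma$ has genus one.
So every cell carries the same sign $\epsilon(\Theta)\epsilon(\gamma)$.
\end{proof}

\subsubsection{The integral over $K$}\label{sss:integral}
Identify the tiled torus with $E$, preserving the orientation, and choose a point $p_f$ in each hexagon $f$.
Let $\bar B$ be the quotient by $\mathfrak{S}_N$ of the Fulton--MacPherson compactification of $\Conf_N(E)$.
We consider two kinds of subspaces of $\bar B$.

The subspace $P$ is the closure of the set of configurations made of the $n$ points $p_f$ and an infinitesimal pair at a variable point $z\in E$.
It is a circle bundle over the real blow-up of $E$ at the points $p_f$.
Its fiber is the circle of unoriented directions of the pair, and it has one boundary torus $\partial_fP$ for each $f$.

The subspace $P_f$ consists of the configurations made of the points $p_{f'}$, $f'\ne f$, and an infinitesimal triple at $p_f$.
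It contains $\partial_fP$.

\begin{lem}\label{lem:lift}
The map $K\to D_N\simeq B\Mod_N$ factors up to homotopy through a map $\Phi:K\to\bar B$ such that $\Phi(K_f)\subset P_f$ and $\Phi(K_0)\subset P$.
The restriction $\Phi:(K_0,\partial K_0)\to(P,\partial P)$ has degree $\pm1$.
If $P$ is oriented using the orientation of $E$, the sign is the same for $K$ and $K'$.
\end{lem}

\begin{proof}
To obtain a factorization, it suffices to trivialize the bundle of capped tori over $K$ and to record the positions of the marked points.

Over $K_f$, deleting the attached part gives back the surface of $\gamma$.
This identifies each capped torus with $E$.
The marked points of the faces $f'\ne f$ stay at $p_{f'}$, and the other three move inside the hexagon $f$.

Over $K_0$, fill in the two faces of $\Theta$ other than $f_0$.
This turns $\Theta$ into a disk, and again gives back the surface of $\gamma$.
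So each capped torus is identified with $E$.
Now the marked points of all the hexagons stay at the points $p_f$, and the other two lie in a small disk which moves in the complement of the $p_f$.

Over $T_f$ both identifications amount to retracting $\Theta$ onto the point $x\in\partial f$, so they agree.
Shrink the small disk to its center, and shrink the configurations in each hexagon $f$ towards $p_f$.
We obtain $\Phi$, with $\Phi(K_f)\subset P_f$, $\Phi(K_0)\subset P$ and $\Phi(T_f)\subset\partial_fP$.

The degree can be computed on one boundary torus.
When $x$ goes once around $\partial f$, the pair goes once around $p_f$.
When $x$ is fixed and $w$ goes once around $\partial f_0/\Z_2$, the pair stays in place and makes half a turn, which is once around the fiber of $P$.
So $T_f\to\partial_fP$ has degree $\pm1$.
The senses of these two motions are determined by the orientation of the torus alone.
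Hence the sign does not depend on the ribbon structure chosen on $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:honeycomb}]
On $P_f$ all the forms $a_i$ and $b_i$ vanish, and so does $\psi$.
By Lemmas~\ref{lem:psi}, \ref{lem:cycle} and \ref{lem:lift},
\[
 \beta_N([\Theta,\gamma])=\pm24\int_P\psi .
\]
Let $\tilde P$ be the double cover of $P$ on which the points of the pair are labeled $1$ and $2$.
On $\tilde P$ we have $z_1=z_2=z=(s,t)$, and the other points are constant.
Thus $a_1=a_2=\frac{N-2}{N}\,ds$ and $a_i=-\frac2N\,ds$ for $i>2$, and similarly for the $b_i$.
It follows that
\[
 \sigma=\frac{2(N-2)}{N}\,ds\wedge dt,\qquad
 \sigma-2N\,a_1\wedge b_1=-\frac{2(N-2)(N-3)}{N}\,ds\wedge dt .
\]
If $\{i,j\}\ne\{1,2\}$, the corresponding term of $\psi$ is a three-form pulled back from the blown-up torus, so it vanishes.
The terms $(1,2)$ and $(2,1)$ are equal, and $\chi_{12}$ has integral $\pm1$ on each fiber of $\tilde P$.
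Therefore
\[
 \int_P\psi=\frac12\int_{\tilde P}\psi=\pm\frac{2(N-2)(N-3)}{N}=\pm\frac{2n(n-1)}{n+2},
\]
which gives the stated value.
\end{proof}

\end{document}
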